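\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{rmq}{\textit{Remark}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{\textit{Remark}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tC}{\widetilde C}

\begin{document}

\title[Mixed Torelli for Elliptic Surfaces of Amplitude $1$]
{A Short Proof of Mixed Torelli for Elliptic Surfaces of Amplitude $1$
in Weighted Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pearlstein and Peters found four classes of elliptic surfaces of amplitude $1$
in $\bP(1,2,a,b)$. For the two properly elliptic classes they obtained an
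infinitesimal mixed Torelli theorem with the help of computer algebra. We derive
this theorem from one exact sequence and one Koszul relation. The argument
applies to every member whose canonical curve is smooth. We also give short
proofs of the classification and of generic infinitesimal Torelli for all four
classes. No machine computation is used.
\par
\noindent MSC Class: 14J27; 14C34; 32G20
\end{abstract}

\maketitle

\section*{Introduction}

Surfaces with $p_g=1$ are a classical source of counterexamples to Torelli
statements. Among them are the Kunev surfaces and the elliptic surfaces with
multiple fibers considered by K.~Chakiris \cite{Ch}. S.~Usui \cite{Us} proposed
to recover the missing information from the mixed Hodge structure on the
complement of the canonical curve; see also \cite{PP2}. G.~Pearlstein and
C.~Peters \cite{PP} did this for certain elliptic weighted hypersurfaces. This
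note simplifies the proof of their main theorem, and of the two results that
lead up to it.

\subsection*{1} A surface of degree $d$ in $\bP(1,2,a,b)$ has
\textbf{\emph{amplitude}} $1$ if $d=a+b+4$. As in \cite{PP} we require $p_g=1$,
which means that $a,b>1$. The first result is the classification announced in
the introduction of \cite{PP}.

\begin{prop*}[=Propositions~\ref{prop:list}, \ref{prop:elliptic} and \ref{prop:K3}]
Let $1<a<b$ be odd and co-prime. A quasi-smooth surface of degree $a+b+4$ in
$\bP(1,2,a,b)$ exists precisely when $(a,b)$ is one of
\[
(1)\ (3,7),\qquad (2)\ (3,5),\qquad (3)\ (5,7),\qquad (4)\ (7,11).
\]
Its minimal model is properly elliptic for types 1 and 2, and is a K3 surface for
types 3 and 4.
\end{prop*}

The list comes from one divisibility condition at each of the last two coordinate
points.

\subsection*{2} The second result is \cite[Prop.~4.1.2]{PP}.

\begin{prop*}[=Proposition~\ref{prop:pure}]
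For a general surface of each of the four types, the period map of the Kuranishi
family is an immersion.
\end{prop*}

In place of the \textsc{SageMath} calculations of \cite{PP}, we only have to see
that at most five monomials are distinct.

\subsection*{3} For types 1 and 2, the minimal resolution $\tX$ has a unique
canonical curve $\tC$. The \textbf{\emph{mixed period map}} records the mixed
Hodge structure on $H^2(\tX\setminus\tC)$. Theorem~5.1.1 of \cite{PP} asserts that
it is an immersion on the \textbf{\emph{subcanonical}} subfamilies. These are
given by equations which are even in the variable of weight $1$, and ordinary
infinitesimal Torelli fails along them.

\begin{thm*}[=Theorem~\ref{thm:main}]
For every surface of type 1 or 2 with smooth canonical curve, the mixed period map
of the Kuranishi family is an immersion. In particular, it is an immersion at every
point of the subcanonical subfamilies.
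\end{thm*}

The proof in \cite{PP} treats the two weight-graded pieces separately. At one
surface of each type the kernel of the pure period map is found by machine, and the
canonical curve is checked to move in that direction. Semicontinuity then gives the
result on a dense open set.

We differentiate the two logarithmic $2$-forms together. A direction which fixes
their span gives a relation of degree $d+4$ among four polynomials forming a regular
sequence. In that degree there is only one Koszul relation, and it is excluded at
once. No test surface, normal form or knowledge of the pure period map is needed.
The proof is in Section~\ref{sec:mixed} and uses only the geometry of
\S\ref{ssec:elliptic}. It also covers surfaces where the graded pieces do not
suffice (Remark~\ref{rmk:basic}).

\subsection*{4} The tools are classical. Logarithmic Jacobian ideals occur in the
work of V.~Batyrev \cite{Ba} and of M.~Asakura and S.~Saito \cite{AS}. The latter
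deduce infinitesimal mixed Torelli for smooth complete intersections in ordinary
projective space from a duality theorem \cite[\S8]{AS}. J.~Giesler \cite{Gi}
studies the kernel of the pure period map for toric hypersurfaces. The use of Koszul
complexes in local Torelli problems goes back to \cite{LPW} and \cite{Gr}, and
Lemma~\ref{lem:koszul} is a variant of the base-point-free pencil trick. The
examples in Proposition~\ref{prop:list}, the elliptic pencil and the substitution
in Proposition~\ref{prop:K3} are taken from \cite{PP}.

\begin{rmq}
No result of \cite{PP} is assumed below. We do not discuss its other topics, such as
moduli spaces, monodromy, generic singular fibers and Picard lattices.
\end{rmq}

\subsection*{Conventions and Notation}
{\small
\begin{itemize}
\item $S=\bC[x,y,z,w]$ is graded by the weights $1,2,a,b$, and $S^k$ is its part of
degree $k$. Always $1<a<b$ are odd and co-prime, and $d=a+b+4$. The coordinate
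points of $\bP=\bP(1,2,a,b)$ are $\mathsf P_0,\dots,\mathsf P_3$. Away from
$\mathsf P_1,\mathsf P_2,\mathsf P_3$ the defining $\bC^*$-action is free, so there
$\bP$ is smooth and the $\cO(k)$ are line bundles.
\item For $F\in S^d$ we put $J=(F_x,F_y,F_z,F_w)$ and $R=S/J$. The surface
$X=\{F=0\}$ is \textbf{\emph{quasi-smooth}} if the origin is the only zero of $J$ in
$\bC^4$. Its minimal resolution is $\tX$.
\item $J^d$ is the tangent space to the orbit of $F$ under the graded automorphisms
of $S$. The \textbf{\emph{Kuranishi family}} is the family over a small slice
through $F$ transverse to this orbit. As in \cite{PP}, it consists of deformations
inside $\bP$, and its tangent space is $R^d$.
\end{itemize}
}

\section{The weighted hypersurfaces}

\subsection{Standard facts}\label{ssec:facts}
Let $X$ be quasi-smooth. Then $X$ has only cyclic quotient singularities,
$H^1(\cO_X)=0$, and taking residues gives $\omega_X\simeq\cO_X(1)$; see \cite{Do}.
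Quotient singularities are rational, so $q(\tX)=0$ and $p_g(\tX)=\dim S^1=1$. We
write $\omega$ for the $2$-form corresponding to $x\in S^1$.

\subsection{The list of weights}

\begin{proposition}\label{prop:list}
A quasi-smooth $F\in S^d$ exists exactly in the four cases below. Every such $F$
contains $y^{d/2}$ and the monomials $M_2,M_3$ with non-zero coefficients.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $(a,b)$ & $d$ & $M_2$ & $M_3$\\
\hline
1 & $(3,7)$  & $14$ & $yz^4$ & $w^2$\\
2 & $(3,5)$  & $12$ & $z^4$  & $yw^2$\\
3 & $(5,7)$  & $16$ & $xz^3$ & $yw^2$\\
4 & $(7,11)$ & $22$ & $xz^3$ & $w^2$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Some partial derivative of $F$ is non-zero at $(0,0,0,1)$. So $F$ contains a
monomial $w^k$, $xw^k$, $yw^k$ or $zw^k$, and $b$ divides one of $a+4$, $a+3$, $a+2$,
$4$. These numbers are less than $2b$ and $b$ is odd. Hence $b=a+2$ or $b=a+4$.

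In the same way, looking at $(0,0,1,0)$, we see that $a$ divides one of $b+4$, $b+3$,
$b+2$, $4$. If $b=a+2$, then $a$ divides $6$, $5$ or $4$, so $a=3$ or $5$. If
$b=a+4$, then $a$ divides $8$, $7$, $6$ or $4$, so $a=3$ or $7$.

In each case exactly one of the four divisibilities holds at each of the two points,
and this forces $M_2$ and $M_3$. At $(0,1,0,0)$ the monomial $y^{d/2}$ is forced by
parity.

Conversely, consider the \textbf{\emph{basic example}} $x^d+y^{d/2}+M_2+M_3$. It is
a sum, in disjoint sets of variables, of polynomials of the shapes $u^k$ and
$u^k+uv^l$. Each of these has the origin as its only critical point, so the sum is
quasi-smooth.
\end{proof}

\section{Canonical curves and elliptic pencils}

\subsection{The properly elliptic types}\label{ssec:elliptic}
Let $X$ be of type 1 or 2. By Proposition~\ref{prop:list} it contains just one point
$p$ among $\mathsf P_1,\mathsf P_2,\mathsf P_3$. We use the notation
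\[
(p,s,m)=(\mathsf P_2,w,1)\ \text{ for type 1},\qquad
(p,s,m)=(\mathsf P_3,z,2)\ \text{ for type 2}.
\]
The only monomial of degree $d$ in $z,w$ is $s^{2m}$, so
\begin{equation}\label{eq:line}
F(0,0,z,w)=c\,s^{2m},\qquad c\neq0 .
\end{equation}
Put $X^\circ=X\setminus\{p\}\subset\tX$. Let $C$ be the divisor $x=0$ on $X^\circ$
and let $\tC$ be its closure in $\tX$.

\begin{proposition}\label{prop:elliptic}
The divisor of $\omega$ on $\tX$ is $\tC$, and $t=y/x^2$ defines a morphism
$\tX\to\bP^1$ whose fiber over $\infty$ is $2\tC$. The surface $\tX$ is minimal and
properly elliptic, with elliptic fibration $t$.
\end{proposition}

\begin{proof}
The first sentence holds on $X^\circ$, where $x$ and $y$ have no common zero by
\eqref{eq:line}. Near $p$, set the non-vanishing coordinate equal to $1$. Since
$F_y(p)\ne0$, we can solve $F=0$ for $y=\varphi(x,s)$. This identifies $(X,p)$ with
the germ of $\bC^2/\mu_r$, where $r=2m+1$ and $\mu_r$ acts on $(x,s)$ with weights
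$(1,-2)$. The form $\omega$ is a unit times $x\,dx\wedge ds$.

The monomials $x^is^j$ of $\varphi$ satisfy $i-2j\equiv2 \bmod r$, so each is
divisible by $x^2$, $xs^m$ or $s^{2m}$. Hence
\[
t=\varphi_0+\varphi_1u+\varphi_2u^2,\qquad u=s^m/x,
\]
with invariant holomorphic functions $\varphi_i$. By \eqref{eq:line},
$\varphi_2(0)\neq0$.

The Hirzebruch--Jung resolution of $\bC^2/\mu_r$ \cite[III.5]{BHPV} is covered by
charts with the following coordinates $(\xi,\eta)$:
\begin{align*}
r=3:&\quad (x/s,\ s^3),\quad (s/x,\ x^3);\\
r=5:&\quad (x/s^2,\ s^5),\quad (s^2/x,\ x^3/s),\quad (s/x^3,\ x^5).
\end{align*}
In the first chart $\xi=1/u$ is an equation for $\tC$, and $x\,dx\wedge ds$ is a
constant multiple of $\xi\,d\xi\wedge d\eta$. The other charts miss $\tC$. In them
$u$ is holomorphic and $x\,dx\wedge ds$ is a constant multiple of $d\xi\wedge d\eta$.
This proves the first sentence.

Thus $2K_{\tX}=t^*\cO(1)$, so $\tX$ is minimal of Kodaira dimension $1$. As $q=0$,
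the Stein factorization of $t$ passes through $\bP^1$. As
$h^0(2K_{\tX})\le\dim S^2=2$, the fibers of $t$ are connected. They have genus $1$
by adjunction.
\end{proof}

\subsection{The K3 types}

\begin{proposition}\label{prop:K3}
A surface $X$ of type 3 or 4 is birational to a K3 surface, and the general member
of the pencil $(x^2:y)$ has genus $1$.
\end{proposition}

\begin{proof}
A monomial $x^iy^jz^kw^l$ of degree $d$ has $k+l\le3$ and $i\equiv k+l \bmod 2$.
Therefore $x^2F=F'(x^2,y,xz,xw)$ for a polynomial $F'$. It defines a surface $Y$ of
degree $9$ in $\bP(1,1,3,4)$, respectively of degree $12$ in $\bP(1,1,4,6)$. The
surfaces $X$ and $Y$ agree in the affine chart where the first coordinate is $1$.

The polynomial $F'$ contains the cube of its third variable. So $Y$ has no component
outside this chart, and it meets the singular locus of the ambient space in a finite
set. The degree of $Y$ is the sum of the weights, so its dualizing sheaf is trivial
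away from that set. A canonical divisor of the normalization of $Y$ is then given by
minus the conductor. Hence all plurigenera of $\tX$ are at most $1$. Since $p_g=1$
and $q=0$, the classification of surfaces \cite[VI.1]{BHPV} shows that the minimal
model is a K3 surface.

The curves $F(1,\lambda,z,w)=0$ are plane cubics. The general one has genus $1$,
since a K3 surface is not covered by rational curves.
\end{proof}

\section{The pure period map}

\subsection{Generic infinitesimal Torelli}
We use the weighted form of Griffiths' residue calculus \cite{St,Tu}. It identifies
$H^{2,0}(X)$ with $R^1=\bC x$ and $H^{1,1}_{\rm prim}(X)$ with $R^{d+1}$. Up to a
non-zero constant, the differential of the period map becomes multiplication by $x$
from $R^d$ to $R^{d+1}$.

\begin{proposition}\label{prop:pure}
For general $F$ of each of the four types, multiplication by $x$ from $R^d$ to
$R^{d+1}$ is injective. So the period map of the Kuranishi family is an immersion.
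\end{proposition}

\begin{proof}
Let a bar denote reduction modulo $x$, and consider
\begin{gather*}
\nu_F:\ \bar S^{2}\oplus\bar S^{3}\oplus\bar S^{a+1}\oplus\bar S^{b+1}
\longrightarrow\bar S^{d+1},\\
(A_0,A_1,A_2,A_3)\longmapsto
A_0\overline{F_x}+A_1\overline{F_y}+A_2\overline{F_z}+A_3\overline{F_w}.
\end{gather*}
Suppose that $\nu_F$ is injective. If $G\in S^d$ and
$xG=A_0F_x+A_1F_y+A_2F_z+A_3F_w$, then $x$ divides every $A_i$, and so $G\in J$.

Injectivity of $\nu_F$ is a Zariski-open condition on $F\in S^d$. It thus suffices
to find one $F$ satisfying it, and this $F$ need not be quasi-smooth. For the
following choices, $\nu_F$ sends the monomial basis of the source to non-zero
multiples of distinct monomials. Semicolons separate the four summands, and a dash
marks a zero summand.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
type & $F$ & basis & images\\
\hline
1 & $w^2+yz^4+xy^5z$ & $y;\ z;\ y^2;\ y^4,\,yz^2$ & $y^6z;\ z^5;\ y^3z^3;\ y^4w,\,yz^2w$\\
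2 & $yw^2+z^4+xy^4z$ & $y;\ z;\ y^2;\ y^3,\,z^2$ & $y^5z;\ zw^2;\ y^2z^3;\ y^4w,\,yz^2w$\\
3 & $yw^2+xz^3+y^3z^2$ & $y;\ -;\ y^3;\ y^4$ & $yz^3;\ -;\ y^6z;\ y^5w$\\
4 & $w^2+xz^3+y^4z^2$ & $y;\ -;\ y^4;\ y^6$ & $yz^3;\ -;\ y^8z;\ y^6w$\\
\hline
\end{tabular}
\end{center}
Hence $\nu_F$ is injective in each case.
\end{proof}

\section{The mixed period map}\label{sec:mixed}

In this section $X$ is of type 1 or 2 and $\tC$ is smooth. We put
\[
I=(F,F_y,F_z,F_w).
\]
Euler's identity gives $I=(xF_x,F_y,F_z,F_w)\subset J$.

\subsection{A Koszul relation}

\begin{lemma}\label{lem:koszul}
If $G\in S^d$ satisfies $x^2G\in I$ and $yG\in I$, then $G\in I$.
\end{lemma}

\begin{proof}
Consider a zero of $I$ other than the origin. There $F_x\ne0$ by quasi-smoothness,
and so $x=0$. It does not lie over $p$, since $F_y(p)\ne0$. It therefore gives a
singular point of $C$, which is excluded. Hence $g=(F,F_y,F_z,F_w)$ is a regular
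sequence, and its relations are generated by the Koszul relations. These have degrees
$\deg g_i+\deg g_j$ with $i\ne j$. The least such degree is
\[
(d-a)+(d-b)=d+4,
\]
and only the pair $F_z,F_w$ attains it.

Write $x^2G=A\cdot g$ and $yG=B\cdot g$, where $A,B$ are vectors of homogeneous
polynomials. Then $yA-x^2B$ is a relation of degree $d+4$, so
\[
yA-x^2B=\lambda\,(0,0,F_w,-F_z),\qquad\lambda\in\bC .
\]
Setting $x=y=0$ and using \eqref{eq:line} gives $\lambda=0$. Thus $y$ divides $B$,
and $G=(B/y)\cdot g\in I$.
\end{proof}

\subsection{Infinitesimal mixed Torelli}
The local model of $X$ and of the curve $x=0$ at $p$, found in the proof of
Proposition~\ref{prop:elliptic}, does not depend on $F$. So when $F$ varies a little,
the pairs $(\tX,\tC)$ form a smooth family, and the groups $H^2(\tX\setminus\tC)$ form
a variation of mixed Hodge structure.

We recall two facts which hold for any smooth family of pairs consisting of a
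projective surface and a smooth curve on it; see \cite[\S3.2]{De},
\cite[\S1.4]{Ka} and \cite{Us}. First, the Hodge filtration satisfies
\[
\cF^2=H^0(\Omega^2_{\tX}(\log\tC)),\qquad
\cF^1/\cF^2=H^1(\Omega^1_{\tX}(\log\tC)).
\]
Secondly, the derivative $\cF^2\to\cF^1/\cF^2$ in a given direction is, up to sign,
contraction with its Kodaira--Spencer class $\kappa\in H^1(T_{\tX}(-\log\tC))$.

\begin{theorem}\label{thm:main}
Let $X=\{F=0\}$ be a quasi-smooth surface of type 1 or 2.
\begin{enumerate}
\item If $\tC$ is smooth, the mixed period map of the Kuranishi family is an
immersion at $F$.
\item If $F$ is even in $x$, then $\tC$ is smooth. So the mixed period map of the
subcanonical subfamilies is everywhere an immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G\in S^d$ be such that the derivative of $\cF^2$ along $F+\varepsilon G$
vanishes at $\varepsilon=0$. We must show that $G\in J$.

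In the logarithmic Euler sequence of $\bP$ along $x=0$, the Euler field eliminates the
generator $x\partial_x$. So on the smooth part of $\bP$, the sheaf of vector fields
tangent to $x=0$ is
$\cO(2)\partial_y\oplus\cO(a)\partial_z\oplus\cO(b)\partial_w$. Since $C$ is smooth,
we have on $X^\circ$ the normal bundle sequence
\begin{equation}\label{eq:normal}
0\to T_{X^\circ}(-\log C)\to\cO(2)\oplus\cO(a)\oplus\cO(b)
\xrightarrow{\ (F_y,F_z,F_w)\ }\cO(d)\to0 .
\end{equation}
Let $\delta$ denote the connecting map of this sequence and of its twists. The affine
cone over $X$ is a normal threefold, and the part over $X^\circ$ is the complement of
a line. Hence $H^0(X^\circ,\cO(k))=(S/(F))^k$ for all $k$. For a homogeneous
polynomial $P$ it follows that
\begin{equation}\label{eq:kernel}
\delta(P)=0\iff P\in I .
\end{equation}
If $v$ is a local lift of $G$ in \eqref{eq:normal}, then $\partial_\varepsilon-v$ is
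tangent both to the family $F+\varepsilon G=0$ and to $x=0$. So the Kodaira--Spencer
class $\kappa$ of this family restricts to $\pm\delta(G)$ on $X^\circ$.

By Proposition~\ref{prop:elliptic}, the forms $\omega$ and $t\omega$ lie in $\cF^2$.
By assumption their contractions with $\kappa$ vanish. Now restrict to $X^\circ$.
There $\Omega^2(\log C)\simeq\cO(2)$, and the two forms correspond to $x^2$ and $y$.
Moreover, contraction is an isomorphism
\[
T_{X^\circ}(-\log C)\otimes\Omega^2_{X^\circ}(\log C)\simeq\Omega^1_{X^\circ}(\log C).
\]
Therefore $\delta(x^2G)=x^2\delta(G)=0$ and $\delta(yG)=y\,\delta(G)=0$. By
\eqref{eq:kernel}, both $x^2G$ and $yG$ lie in $I$. Lemma~\ref{lem:koszul} gives
$G\in I\subset J$.

(2) If $F$ is even in $x$, then $F_x$ vanishes along $x=0$. A singular point of $C$
would then contradict quasi-smoothness. Over $p$ the curve $\tC$ is always smooth,
being given by $\xi=0$. So (1) applies, and an immersion remains an immersion on any
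subfamily.
\end{proof}

\begin{remark}\label{rmk:basic}
Let $F$ be the basic example of type 1 or 2, and let $G=x^{d-2}y$. The ring $R$ is the
tensor product of $\bC[x]/(x^{d-1})$ and the Jacobian ring of $F|_{x=0}$. So
$G\notin J$, while $xG\in J$. In addition, the canonical curve is constant along
$F+\varepsilon G$. Thus both weight-graded pieces of $H^2(\tX\setminus\tC)$ are
constant to first order in this direction. By Theorem~\ref{thm:main}, it is the
extension between them that detects $G$.
\end{remark}

\end{document}
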